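\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pres}[2]{\langle #1 \mid #2\rangle}

\begin{document}

\title[Recognising Dehn presentations]{Recognising Dehn Presentations\\
of Hyperbolic Groups is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that no algorithm decides whether a given finite presentation of a
hyperbolic group is a Dehn presentation, even when the group and its generating
set are fixed. This answers a question of Diekert, Duncan and Myasnikov. The
proof rests on two results. First, relators can be chosen so that Dehn's
algorithm has a move on every reduced null word in a prescribed ideal of the
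free semigroup, and only prescribed moves outside it. Second, for a certain
completely $0$-simple semigroup over a hyperbolic group, it is undecidable
whether a non-zero idempotent is represented by a word avoiding finitely many
given factors.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to settle \cite[Problem~3.4]{DDM10}, which asks whether there is an
algorithm that takes a finite presentation of a hyperbolic group and determines
whether it is a Dehn presentation. A finite presentation is \emph{Dehn} if every
non-empty freely reduced word representing the identity contains more than half
of a cyclic permutation of a relator or of its inverse. These are exactly the
presentations for which Dehn's algorithm, which repeatedly replaces the larger
part of a relator by the smaller, solves the word problem. The standard
presentations of closed orientable surfaces of genus at least two are examples,
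as are all finite $C'(1/6)$ presentations. A group has a Dehn presentation if
and only if it is hyperbolic; see \cite[Chapter~III.$\Gamma$]{BH99}.

Hyperbolicity cannot be decided from a finite presentation, but this does not
answer the question, since being Dehn is a property of the presentation and not
of the group. Indeed, from any presentation of a hyperbolic group one can
compute a hyperbolicity constant \cite{Pap96}, and hence \emph{some} Dehn
presentation. The closest work known to us is of two kinds. Otto \cite{Ott87}
proved that confluence on a given congruence class is undecidable for finite
length-reducing rewriting systems. The Dehn property is a special case of such
confluence, but Otto's theorem concerns arbitrary monoids, and there the rules
need not come from a set of relators closed under cyclic permutation and
inversion. For groups, an unpublished preprint of Arzhantseva \cite{Arz00}
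studies the variant in which one half is replaced by a fraction at least $3/4$.
We have not consulted that preprint, and we treat only the classical fraction.

We show that the answer is negative, and remains so when neither the group nor
the generators are allowed to vary.

\begin{thm}\label{main}
There is a torsion-free hyperbolic group $G$ with a finite presentation
$\pres{X}{R}$ for which the following problem is undecidable: given a finite set
$S$ of cyclically reduced words representing the identity of $G$, determine
whether $\pres{X}{R\cup S}$ is a Dehn presentation. More precisely, this problem
is $\Pi^0_1$-complete.
\end{thm}

The group $G$ is the free product of a $C'(1/6)$ group, with six generators and
twelve relators, and a free group. The generators in $X$ represent distinct
non-trivial elements. The theorem also holds if Dehn's algorithm is applied to
cyclic words. At the end of the paper we show that one may instead fix $G$ and
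bound the length of the relators by seven, letting the generators vary.

It follows that the Dehn presentations of $G$ on $X$ are not recursively
enumerable. So every sound test for the Dehn property misses some of them, and
no completion procedure of the kind envisaged in \cite[Problem~3.3]{DDM10} can
stop exactly when its current presentation is Dehn. Some condition on the group
is needed for this. The words on which Dehn's algorithm has no move form a
regular language, so for a fixed generating set of a free group the problem is
decidable by Benois' theorem on rational subsets \cite{Ben69}. We do not know
which hyperbolic groups behave like $G$.

The plan of the proof resembles that of Gray and Malheiro \cite{GM11}. They build a
complete rewriting system for a regular semigroup by dealing separately with an
ideal and with a completely $0$-simple quotient. For the ideal extension they
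use two alphabets, with rules that let a letter from the ideal absorb any
neighbouring letter of the other kind. The quotient is handled in Rees matrix
coordinates. A group has no proper ideals, but the free semigroup on its
generators has many, and we adapt their absorption rules there. Their multiset
ordering is not needed, since all our rules shorten words.

Let $B$ be a finite subset of a group and let $\Lambda\subseteq B\times B$. A
\emph{$\Lambda$-word} is a non-empty word $b_1\cdots b_n$ over $B$ with
$(b_i,b_{i+1})\in\Lambda$ for all $i<n$. If $X$ contains $B\cup B^{-1}$, then
the non-empty words over $X$ that are neither $\Lambda$-words nor inverses of
$\Lambda$-words form an ideal of the free semigroup $X^+$. Call a word
\emph{irreducible}, for a given set of relators, if it is freely reduced and
Dehn's algorithm has no move on it. A word \emph{avoids} a set $\cF$ if none of
its factors lies in $\cF$. Our first ingredient confines all failures of Dehn's
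algorithm to the complement of the ideal.

\begin{thm}\label{ideal}
Let $G$ be a torsion-free hyperbolic group, $\chi\colon G\to\Z/4\Z$ a
homomorphism, $B$ a non-empty finite subset of $\chi^{-1}(1)$, and
$\Lambda\subseteq B\times B$. Then $G$ has a finite presentation $\pres{X}{R}$,
with $B\subseteq X\subseteq G\setminus\{1\}$, having the following property.
From any finite set $\cF$ of $\Lambda$-words of length at least three, one can
compute a finite set $S_\cF$ of cyclically reduced words representing $1$ such
that, for the relators $R\cup S_\cF$:
\begin{enumerate}[(i)]
\item a $\Lambda$-word is irreducible if and only if it avoids $\cF$;
\item every non-empty irreducible word representing $1$ is a $\Lambda$-word or
the inverse of one.
\end{enumerate}
\end{thm}

The second ingredient supplies a difficult complement. For a group $K$ and a
finite set $I$, the \emph{Brandt semigroup} $M^0[K,I]$ is
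$(I\times K\times I)\cup\{0\}$, where $(i,g,j)(k,h,l)$ equals $(i,gh,l)$ if
$j=k$, and all other products are $0$. It is the completely $0$-simple Rees
matrix semigroup whose sandwich matrix is the identity. Its non-zero idempotents
are the elements $(i,1,i)$. Below, an \emph{instance} means an instance of
Post's correspondence problem, recalled in Section~\ref{prelims}.

\begin{thm}\label{brandt}
There are a torsion-free hyperbolic group $K$, a finite set $I$, a finite set
$\Omega$ of non-zero elements of $M^0[K,I]$, and an algorithm which assigns to
each instance a finite set $\cF_0$ of words over $\Omega$, each of length at
least three and with non-zero product, such that:
\begin{enumerate}[(i)]
\item if the instance has no solution, then no word over $\Omega$ avoiding
$\cF_0$ represents a non-zero idempotent;
\item if it has a solution, then some word over $\Omega$ represents a non-zero
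idempotent and has all its powers avoiding $\cF_0$.
\end{enumerate}
\end{thm}

The Rees coordinates can be carried into a group by turning the indices into
free generators, a device familiar from the study of rational subsets (compare
\cite{LS08}).

\begin{cor}\label{group}
There are $G$, $\chi$, $B$ and $\Lambda$ as in Theorem~\ref{ideal}, and an
algorithm which assigns to each instance a finite set $\cF$ of $\Lambda$-words
of length at least three, such that:
\begin{enumerate}[(i)]
\item if the instance has no solution, then no $\Lambda$-word avoiding $\cF$
represents $1$;
\item if it has a solution, then some word representing $1$ has all its powers
$\Lambda$-words avoiding $\cF$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $K$, $I$ and $\Omega$ from Theorem~\ref{brandt}. Let $G$ be the free
product of $K$ and the free group on the symbols $t_{i,n}$, where $i\in I$ and
$n\in\Z/4\Z$. It is torsion-free and hyperbolic. Define $\chi$ by
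$\chi(K)=\{0\}$ and $\chi(t_{i,n})=-n$. For $\omega=(i,g,j)\in\Omega$ and
$n\in\Z/4\Z$ put
\[
\omega[n]=t_{i,n}\,g\,t_{j,n+1}^{-1}.
\]
Then $\chi(\omega[n])=1$. By the normal form theorem for free products, the
element $\omega[n]$ determines $\omega$ and $n$. Let $B$ be the set of these
elements, and let $\Lambda$ consist of the pairs $(\omega[n],\omega'[n+1])$ with
$\omega\omega'\neq0$.

The $\Lambda$-words are precisely the \emph{lifts}
$\omega_1[n]\,\omega_2[n+1]\cdots\omega_l[n+l-1]$ of the words
$\omega_1\cdots\omega_l$ with non-zero product. If that product is $(i,g,j)$,
then the lift represents $t_{i,n}\,g\,t_{j,n+l}^{-1}$. This is $1$ if and only
if $i=j$, $g=1$ and $4$ divides $l$.

Let $\cF$ be the set of all lifts of words in $\cF_0$. A lift of $w$ avoids
$\cF$ if and only if $w$ avoids $\cF_0$. Thus (i) follows from
Theorem~\ref{brandt}(i). For (ii), take a lift of the fourth power of the word
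given by Theorem~\ref{brandt}(ii).
\end{proof}

The main theorem now follows by putting the two halves together.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{ideal} to the data of Corollary~\ref{group}, obtaining a
presentation $\pres{X}{R}$ of $G$ that does not depend on any instance. Given an
instance, compute $\cF$ and then $S=S_\cF$.

Suppose that $\pres{X}{R\cup S}$ is not Dehn, so that some non-empty irreducible
word represents $1$. The inverse of an irreducible word is irreducible, so by
Theorem~\ref{ideal}(ii) we may take this word to be a $\Lambda$-word. It avoids
$\cF$ by Theorem~\ref{ideal}(i). Hence the instance has a solution, by
Corollary~\ref{group}(i).

Conversely, suppose that the instance has a solution, and let $w$ be the word
given by Corollary~\ref{group}(ii). All its powers are irreducible by
Theorem~\ref{ideal}(i). So $w$ is a non-empty cyclically reduced word
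representing $1$, and all its cyclic permutations are irreducible. The
presentation is therefore not Dehn, and it also fails the weaker form of the
condition for cyclic words.

We have reduced the non-existence of a solution to the Dehn property, which is
therefore $\Pi^0_1$-hard. It lies in $\Pi^0_1$ because $G$ has soluble word
problem, so that a non-empty irreducible word representing $1$ can be searched
for.
\end{proof}

In particular, Otto's theorem extends to groups.

\begin{cor}
It is undecidable whether a finite length-reducing rewriting system over $X$
that presents $G$ is confluent on the congruence class of the empty word.
\end{cor}

\begin{proof}
Take the rules $xx^{-1}\to1$ for $x\in X$, and $u\to v^{-1}$ whenever $|u|>|v|$
and $uv$ is a cyclic permutation of a word in $R\cup S$ or of its inverse. They
reduce length and present $G$ as a monoid. They are confluent on the class of
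the empty word exactly when that class contains no other irreducible word, that
is, when $\pres{X}{R\cup S}$ is Dehn.
\end{proof}

The rest of the paper is arranged as follows. Section~\ref{prelims} fixes
notation and collects the standard facts we use. Theorem~\ref{ideal} is proved
in Section~\ref{sec_ideal}, and Theorem~\ref{brandt} in
Section~\ref{sec_brandt}.

\section{Preliminaries}\label{prelims}

Our references are \cite{LS77} for combinatorial group theory and \cite{BH99}
for hyperbolic groups. The length of a word $w$ is written $|w|$, and a
\emph{factor} is a consecutive subword.

It is convenient to include inverses in the alphabet. Thus in a presentation
$\pres{X}{R}$ the set $X$ carries an involution $x\mapsto x^{-1}$ without fixed
points, and the generators in the usual sense are obtained by choosing one
letter from each pair. Any inverse-closed set of non-trivial elements of a
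torsion-free group is such an alphabet. A word over it is freely reduced exactly
when no two adjacent letters have product $1$ in the group.

Relators are non-empty cyclically reduced words. Let $\widetilde R$ be the
closure of $R$ under cyclic permutation and inversion. A word $u$ is
\emph{major} for $R$ if $uv\in\widetilde R$ for some word $v$ with $|u|>|v|$.
A word is irreducible if it is freely reduced and has no major factor. So a
finite presentation is Dehn if and only if no non-empty irreducible word
represents $1$.

Given a finite generating set of a group $G$, we write $\|g\|$ for the word
length of $g\in G$, and put $d(g,h)=\|g^{-1}h\|$ and
$N(r)=\{g\in G:\|g\|\leq r\}$. If $u$ is a word whose letters are elements of
$G$, then $\|u\|$ refers to the element it represents. The group is
\emph{hyperbolic} if there is an integer $\delta\geq0$ such that
\begin{equation}\label{four}
d(p,q)+d(r,s)\leq\max\{d(p,r)+d(q,s),\ d(p,s)+d(q,r)\}+\delta
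\end{equation}
for all $p,q,r,s\in G$. Hyperbolic groups have soluble word problem. A free
product of two torsion-free hyperbolic groups is torsion-free and hyperbolic.

A presentation satisfies $C'(1/6)$ if, whenever distinct words
$r,r'\in\widetilde R$ have a common prefix $p$, we have $|p|<|r|/6$. A finite
$C'(1/6)$ presentation is Dehn, and so defines a hyperbolic group. This group is
torsion-free if no relator is a proper power
\cite[Chapter~V, Theorems~4.4 and~10.1]{LS77}.

An \emph{instance} of Post's correspondence problem is a finite list of pairs
$(\alpha_i,\beta_i)$ of non-empty words over $\{0,1\}$. A \emph{solution} is a
non-empty sequence of indices $i_1,\dots,i_m$ with
$\alpha_{i_1}\cdots\alpha_{i_m}=\beta_{i_1}\cdots\beta_{i_m}$. The set of
instances having a solution is $\Sigma^0_1$-complete \cite{Pos46,HU79}.

We shall need to complete words to relators of a specified length while keeping
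clear of certain letters. The following counting argument does this.

\begin{prop}\label{fill}
Let $E$ be a finite subset of a finitely generated group $G$. Let $\kappa$ and
$\rho\geq2\kappa$ be positive integers with $|N(\kappa)|>2|E|+2$. Let $n\geq2$
and $g,x,x'\in G$, where $\|g\|\leq n(\rho-2\kappa)$, and $g\neq1$ if $n=2$.
Then there are $c_1,\dots,c_n\in N(\rho)\setminus E$ with $c_1\cdots c_n=g$ such
that no two adjacent terms of the sequence $x,c_1,\dots,c_n,x'$ have product
$1$.
\end{prop}

\begin{proof}
Write $g=g_1\cdots g_n$ with $\|g_i\|\leq\rho-2\kappa$ for all $i$. Put
$p_{-1}=x^{-1}$, $p_0=1$, $p_n=g$ and $p_{n+1}=gx'$. We shall choose
$p_i\in g_1\cdots g_iN(\kappa)$ for $1\leq i\leq n-1$, and set
$c_i=p_{i-1}^{-1}p_i$ for $1\leq i\leq n$. Any such choice gives
$c_i\in N(\rho)$ and $c_1\cdots c_n=g$. The remaining requirements are
\[
p_{i-1}^{-1}p_i\notin E\quad(1\leq i\leq n),\qquad
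p_{i-1}\neq p_{i+1}\quad(0\leq i\leq n).
\]
Each involves at least one of $p_1,\dots,p_{n-1}$, except for $p_0\neq p_2$ when
$n=2$, and that holds by hypothesis.

Choose $p_1,\dots,p_{n-1}$ in turn, imposing each requirement when the last
point it involves is chosen. A point occurs in at most two requirements of the
first kind, each excluding at most $|E|$ values, and in at most two of the
second kind, each excluding at most one. Since $|N(\kappa)|>2|E|+2$, a choice is
always available.
\end{proof}

\section{Dehn presentations and ideal extensions}\label{sec_ideal}

Here we prove Theorem~\ref{ideal}. Let $G$, $\chi$, $B$ and $\Lambda$ be as in
its statement. Fix a finite generating set of $G$ and a constant $\delta$ for
which \eqref{four} holds. Put
\[
C=\{bb',\ (bb')^{-1}:(b,b')\in\Lambda\},\qquad
E=\{1\}\cup B\cup C\cup B^{-1}.
\]
The four sets making up $E$ are disjoint, since $\chi$ takes the values $0$,
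$1$, $2$ and $3$ on them. As $G$ is torsion-free and non-trivial, it is
infinite, so there is an integer $\kappa\geq1$ with $|N(\kappa)|>2|E|+2$. Let
\[
\mu=\max_{b\in B}\|b\|,\qquad \rho=\delta+6\kappa+3\mu,
\]
and define
\[
A=N(\rho)\setminus E,\qquad X=A\cup B\cup B^{-1}.
\]
Both $A$ and $X$ are inverse-closed, and $X\subseteq N(\rho)$. The set $X$
contains neither $1$ nor any element of $C$. It generates $G$, since every
element of $N(\rho)$ is a product of at most two elements of $X$. The choice of
$\rho$ gives
\begin{equation}\label{ineq}
\rho+3\mu\leq2\rho+\delta\leq3(\rho-2\kappa),\qquad 2\mu\leq\rho-2\kappa.
\end{equation}

Let $T$ be the set of $\Lambda$-words and their inverses. It is closed under
inversion and under taking non-empty factors. Since $B$ and $B^{-1}$ are
disjoint, its members are freely reduced, and a word of length at least two lies
in $T$ if and only if all its factors of length two do. Consequently a word of
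length at least four lies in $T$ if and only if all its factors of length four
do.

We take $R=R_3\cup R_7$, where:
\begin{itemize}
\item $R_3$ is the set of all words of length three over $X$ that represent $1$;
\item $R_7$ is the set of all cyclically reduced words $uc$ that represent $1$,
where $u$ is a word of length four over $X$ with $u\notin T$, and $c$ is a word
of length three over $A$.
\end{itemize}
The words in $R_3$ are cyclically reduced, because no letter represents $1$. The
relators in $R_7$ are our counterpart of the absorption rules of \cite{GM11}.
They allow a stretch of a $\Lambda$-word to be rewritten as soon as it meets a
letter that does not continue it.

Now let $f$ be a $\Lambda$-word of length $l\geq3$. By \eqref{ineq},
\[
\|f\|\leq l\mu\leq 2(l-1)\mu\leq(l-1)(\rho-2\kappa).
\]
If $l=3$ then $\chi(f)=3$, so $f$ does not represent $1$. Apply
Proposition~\ref{fill} with $n=l-1$, with $g$ the element represented by
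$f^{-1}$, and with $x$ and $x'$ the last and first letters of $f$. This gives a
word $c_f$ of length $l-1$ over $A$ such that $fc_f$ is cyclically reduced and
represents $1$. We can find such a word by search, using the solution of the
word problem. For a finite set $\cF$ of $\Lambda$-words of length at least
three, put
\[
S_\cF=\{fc_f:f\in\cF\}.
\]

We first check that these relators do no unintended work on $T$.

\begin{lem}\label{outside}
The words in $T$ that are major for $R\cup S_\cF$ are exactly the words in $\cF$
and their inverses.
\end{lem}

\begin{proof}
The set $R_3$ is closed under cyclic permutation and inversion. If a word major
for $R_3$ were in $T$, there would be a word $xyz\in R_3$ with $xy\in T$. Then
$z=(xy)^{-1}$ would lie in $C$, which is disjoint from $X$.

Words in $T$ contain no letter of $A$. A word that is major for a relator
$uc\in R_7$ has length at least four, so if it contains no letter of $A$ it is
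$u$ or $u^{-1}$. Neither of these lies in $T$.

Finally, $fc_f$ has length $2|f|-1$. A word that is major for it has length at
least $|f|$, so if it contains no letter of $A$ it is $f$ or $f^{-1}$. Both of
these are major and lie in $T$.
\end{proof}

Hyperbolicity enters only through the next lemma, which is proved by the usual
argument with a farthest vertex.

\begin{lem}\label{far}
A word of length at least four over $X$ that represents $1$ has a factor $u$ of
length four with $\|u\|\leq2\rho+\delta$.
\end{lem}

\begin{proof}
Let $g_0=1,g_1,\dots,g_n=1$ be the elements represented by the prefixes of the
word, and choose $k$ with $\|g_k\|$ maximal. If $k\leq1$ or $k\geq n-1$ then
$\|g_4\|\leq\|g_k\|\leq\rho$, and we take the prefix of length four. Otherwise
apply \eqref{four} with $p=g_{k-2}$, $q=g_{k+2}$, $r=g_k$ and $s=1$. Since
$d(p,r),d(q,r)\leq2\rho$ and $\|p\|,\|q\|\leq\|g_k\|$, we obtain
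\[
d(g_{k-2},g_{k+2})+\|g_k\|\leq2\rho+\|g_k\|+\delta.
\]
So the factor leading from $g_{k-2}$ to $g_{k+2}$ is as required.
\end{proof}

\begin{lem}\label{inside}
Let $w\notin T$ be a freely reduced word of length at least four over $X$ that
represents $1$. Then $w$ has a factor $u$ of length four such that $uc\in R_7$
for some word $c$ of length three over $A$.
\end{lem}

\begin{proof}
We claim that $w$ has a factor $u\notin T$ of length four with
$\|u\|\leq2\rho+\delta$. If no factor of length four lies in $T$, this is
Lemma~\ref{far}. Otherwise some factors of length four lie in $T$ and, since
$w\notin T$, some do not. So there are two of them, starting at adjacent
positions, of which exactly one lies in $T$. Let $u$ be the other. Three of its
letters belong to $B\cup B^{-1}$, so $\|u\|\leq\rho+3\mu\leq2\rho+\delta$. This
proves the claim.

By \eqref{ineq} we have $\|u\|\leq3(\rho-2\kappa)$. Apply
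Proposition~\ref{fill} with $n=3$, with $g$ the element represented by $u^{-1}$,
and with $x$ and $x'$ the last and first letters of $u$. As $u$ is freely
reduced, we obtain a word $c$ of length three over $A$ for which $uc$ is
cyclically reduced and represents $1$. Thus $uc\in R_7$.
\end{proof}

\begin{lem}\label{presents}
The presentation $\pres{X}{R}$ defines $G$.
\end{lem}

\begin{proof}
The set $X$ generates $G$, and the relators hold in $G$. It remains to show that
every word representing $1$ is a consequence of $R$. By Proposition~\ref{fill}
with $n=2$, each $b\in B\cup B^{-1}$ occurs in a relator $bc_1c_2\in R_3$ with
$c_1,c_2\in A$. So it suffices to consider words $w$ over $A$.

We use induction on $|w|$, and may assume that $w$ is non-empty and freely
reduced. Then $|w|\geq3$. If $|w|=3$ then $w\in R_3$. If $|w|\geq4$ then
Lemma~\ref{inside} applies, since $w\notin T$. Replacing the factor $u$ by
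$c^{-1}$ gives a shorter word over $A$ that represents $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideal}]
By Lemma~\ref{presents}, $\pres{X}{R}$ is a finite presentation of $G$. It does
not depend on $\cF$, and we have seen that $S_\cF$ can be computed from $\cF$.

A $\Lambda$-word is freely reduced, and its non-empty factors are
$\Lambda$-words. None of these is the inverse of a word in $\cF$, since $B$ and
$B^{-1}$ are disjoint. So (i) follows from Lemma~\ref{outside}.

For (ii), let $w\notin T$ be a non-empty freely reduced word representing $1$.
Then $|w|\geq3$. If $|w|=3$ then $w\in R_3$, and if $|w|\geq4$ then $w$ has a
major factor by Lemma~\ref{inside}. In neither case is $w$ irreducible.
\end{proof}

\section{Idempotents in completely $0$-simple semigroups}\label{sec_brandt}

It remains to prove Theorem~\ref{brandt}. Post's problem is easily expressed in
a direct product of two free groups, and Rips' construction \cite{Rip82} lifts
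such questions to a hyperbolic group. The usual lift is not enough here. It
requires arbitrary words in the generators of the kernel, and some of these
represent the identity whatever the instance. We use a one-sided form of the
construction, in which only positive words and their inverses are needed.

Put $\lambda=20000$. For $1\leq i\leq480$ let $D_i=a^ib^{500-i}$, and for
$1\leq k\leq12$ let
\[
W_k=D_{40k-39}D_{40k-38}\cdots D_{40k},
\]
a word of length $\lambda$. Rename $W_1,\dots,W_8$ as $U_{x,c}$, where
$x\in\{y_0,y_1,z_0,z_1\}$ and $c\in\{a,b\}$. Delete the last letter from each of
$W_9,\dots,W_{12}$, and call the resulting words $V_{j,k}$, where
$j,k\in\{0,1\}$. Let $H$ be the group with generators $a,b,y_0,y_1,z_0,z_1$ and
the twelve relations
\begin{align}
xc&=U_{x,c}\,x, \label{relU}\\
z_jy_k&=V_{j,k}\,y_kz_j. \label{relV}
\end{align}

\begin{lem}\label{sc}
The group $H$ is torsion-free and hyperbolic.
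\end{lem}

\begin{proof}
The relators $xcx^{-1}U_{x,c}^{-1}$ and $z_jy_kz_j^{-1}y_k^{-1}V_{j,k}^{-1}$ are
cyclically reduced and have length $\lambda+3$. Each consists of a short part,
of at most four letters, and a long part. Call a word $(ba^ib)^{\pm1}$ with
$i\geq1$ a \emph{marker}. Regard the relators and their inverses as $24$ cyclic
words. A marker can occur only inside a long part, and the exponents of $a$ in
the words $D_i$ are distinct. So each marker has at most one occurrence in all
these cyclic words together.

Let $p$ be a prefix of a cyclic permutation $r$ of a relator or its inverse,
with $|p|\geq|r|/6>3333$. Removing the letters of the short part leaves at most
two pieces of $p$, so $p$ contains a factor of the long part of length greater
than $1600$. A positive word in $a$ and $b$ containing no marker has the form
$a^kb^la^m$, and every run of equal letters in a long part has length less than
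$500$. Hence $p$ contains a marker, and so $p$ determines $r$. This proves
$C'(1/6)$. Each relator contains a marker exactly once, so none is a proper
power.
\end{proof}

Call a word \emph{positive} if it involves no inverses of the six generators.
Sending $a$ and $b$ to $1$ defines a homomorphism
\[
\pi\colon H\longrightarrow F(y_0,y_1)\times F(z_0,z_1)
\]
onto a direct product of free groups.

\begin{lem}\label{positive}
Let $w$ be a positive word.
\begin{enumerate}[(i)]
\item If $w$ is non-empty, then $w\neq1$ in $H$.
\item In $H$ we have $w=p\,w_y\,w_z$ for some $p\in\{a,b\}^*$, where $w_y$ and
$w_z$ are obtained from $w$ by keeping only the letters $y_j$ and only the
letters $z_j$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let the generators act on the rational numbers, on the left, by
\[
a(s)=b(s)=s+1,\qquad y_j(s)=\lambda s+1,\qquad z_j(s)=\lambda s.
\]
Relation \eqref{relU} holds because $|U_{x,c}|=\lambda$. Since
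$|V_{j,k}|=\lambda-1$, both sides of \eqref{relV} send $s$ to
$\lambda^2s+\lambda$. So this is an action of $H$. Each generator strictly
increases every number $s\geq1$, and therefore $w(1)>1$.

(ii) By \eqref{relU}, for any positive word $v$ in the letters $y_j,z_j$ and any
$p\in\{a,b\}^*$, there is $p'\in\{a,b\}^*$ with $vp=p'v$ in $H$. So all
occurrences of $a$ and $b$ can be moved to the front of $w$, and we may assume
that there are none. If now $w=v\,z_jy_k\,v'$, then
\[
w=v\,V_{j,k}\,y_kz_j\,v'=p'\,v\,y_kz_j\,v'
\]
for some $p'\in\{a,b\}^*$. The result follows by induction on the number of
pairs of positions in which a letter $z_j$ precedes a letter $y_k$.
\end{proof}

Let $K=H*\langle e\rangle$, where $e$ has infinite order. This group is
torsion-free and hyperbolic by Lemma~\ref{sc}. Let $I$ consist of ten symbols
$v_k^\varepsilon$, where $1\leq k\leq5$ and $\varepsilon=\pm1$. We regard an
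element $(i,g,j)$ of $M^0[K,I]$ as an edge from $i$ to $j$ with label $g$. A
word has non-zero product exactly when it is a path. It represents a non-zero
idempotent exactly when it is a non-empty closed path whose label is $1$.

For each $\varepsilon$, writing $v_k$ for $v_k^\varepsilon$, we place in
$\Omega$ the edges
\[
\begin{array}{lll}
(v_1,x,v_2), & (v_2,x,v_2) & (x\in\{y_0,y_1,z_0,z_1\}),\\[2pt]
(v_2,1,v_1), & (v_2,1,v_3), & \\[2pt]
(v_3,(y_jz_j)^{-1},v_3), & (v_3,1,v_4) & (j\in\{0,1\}),\\[2pt]
(v_4,c,v_4), & (v_4,1,v_5) & (c\in\{a,b\}),\\[2pt]
(v_5,c^{-1},v_5) & & (c\in\{a,b\}),
\end{array}
\]
together with the \emph{crossing edge}
$(v_5^{\varepsilon},e^{\varepsilon},v_1^{-\varepsilon})$. The two copies ensure
that a path with trivial label cannot owe this to cancellation between
successive passes through the graph. Alternating between two copies for this
purpose is an idea we take from Bell and Potapov \cite{BP10}.

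A \emph{block} is a path that goes from $v_1^\varepsilon$ to $v_2^\varepsilon$
by one edge, follows some loops at $v_2^\varepsilon$, and then leaves
$v_2^\varepsilon$ by one edge. It spells a non-empty positive word in the
letters $y_j,z_j$. A \emph{round} is a path from $v_1^\varepsilon$ to
$v_5^\varepsilon$ with no crossing edge. The label of a round has the form
\begin{equation}\label{round}
u\,v^{-1}\,p\,q^{-1},
\end{equation}
where $u$ is the product of the words spelled by its blocks, of which there is
at least one, $v\in\{y_0z_0,y_1z_1\}^*$, and $p,q\in\{a,b\}^*$. Every choice of
words for the blocks and of $v$, $p$ and $q$ occurs, for either value of
$\varepsilon$.

Now fix an instance, with pairs $(\alpha_i,\beta_i)$. For a word $\gamma$ over
$\{0,1\}$, let $y_\gamma$ and $z_\gamma$ be obtained by replacing each digit $j$
by $y_j$ and by $z_j$, respectively. Let $\cD$ be the set of words
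$y_{\alpha_i}z_{\beta_i}$. Call a block \emph{good} if it spells a word in
$\cD$, and call a round \emph{good} if all its blocks are good.

\begin{lem}\label{pcp}
If the instance has a solution then, for each $\varepsilon$, some good round
starting at $v_1^\varepsilon$ has label $1$. Conversely, if some good round has
label $1$, then the instance has a solution.
\end{lem}

\begin{proof}
Let $i_1,\dots,i_m$ be a solution, and let $j_1\cdots j_l$ be the word
$\gamma=\alpha_{i_1}\cdots\alpha_{i_m}=\beta_{i_1}\cdots\beta_{i_m}$. Put
\[
u=y_{\alpha_{i_1}}z_{\beta_{i_1}}\cdots y_{\alpha_{i_m}}z_{\beta_{i_m}},\qquad
v=y_{j_1}z_{j_1}\cdots y_{j_l}z_{j_l}.
\]
By Lemma~\ref{positive}(ii) there are $p,q\in\{a,b\}^*$ with
$u=q\,y_\gamma z_\gamma$ and $v=p\,y_\gamma z_\gamma$ in $H$. Then
$uv^{-1}=qp^{-1}$, so the label \eqref{round} equals $1$.

Conversely, suppose that a good round has label $1$. Its blocks spell words
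$y_{\alpha_{i_k}}z_{\beta_{i_k}}$ for $1\leq k\leq m$, where $m\geq1$. Put
$\alpha=\alpha_{i_1}\cdots\alpha_{i_m}$ and
$\beta=\beta_{i_1}\cdots\beta_{i_m}$. Applying $\pi$ to \eqref{round} gives
$\pi(u)=\pi(v)$, that is,
\[
(y_\alpha,z_\beta)=(y_\gamma,z_\gamma)
\]
for some word $\gamma$ over $\{0,1\}$. Distinct positive words are distinct in a
free group, so $\alpha=\gamma=\beta$.
\end{proof}

Let $L$ be the greatest length of a word in $\cD$. We define $\cF_0$ to be the
set of paths consisting of an edge that ends at some $v_1^\varepsilon$, followed
by either
\begin{enumerate}[(a)]
\item a block that is not good and spells a word of length at most $L$, or
\item the edge to $v_2^\varepsilon$ with any of its labels, and then $L$ loops
at $v_2^\varepsilon$.
\end{enumerate}
This set is finite and computable from the instance, and its members have length
at least three. In a path avoiding $\cF_0$, every block preceded by an edge is
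good. In the other direction, a concatenation of good rounds and crossing edges
avoids $\cF_0$.

\begin{proof}[Proof of Theorem~\ref{brandt}]
Suppose first that the instance has a solution. By Lemma~\ref{pcp} there are
good rounds with label $1$ starting at $v_1^{+1}$ and at $v_1^{-1}$. Follow the
first, then a crossing edge, then the second, and then the other crossing edge.
This gives a closed path with label $1\cdot e\cdot1\cdot e^{-1}=1$, and all its
powers avoid $\cF_0$. So (ii) holds.

For (i), let $w$ be a non-empty closed path with label $1$ that avoids $\cF_0$.
We show that the instance has a solution.

Suppose that $w$ has no crossing edge. Being closed, it then stays within one of
the sets $\{v_1^\varepsilon,v_2^\varepsilon\}$, $\{v_3^\varepsilon\}$,
$\{v_4^\varepsilon\}$, $\{v_5^\varepsilon\}$. In each case its label, or the
inverse of its label, is given by a non-empty positive word. This contradicts
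Lemma~\ref{positive}(i).

So $w$ has crossing edges. They alternate between the two directions, and there
is an even number $2m\geq2$ of them. Hence the label of $w$ is
\[
h_0\,e^{\varepsilon}\,h_1\,e^{-\varepsilon}\,h_2\cdots
h_{2m-1}\,e^{-\varepsilon}\,h_{2m},
\]
where each $h_k\in H$ is the label of a subpath without crossing edges. For
$1\leq k\leq2m-1$ this subpath is a round preceded by an edge of $w$, so it is
good. The label of $w$ is $1$ in $H*\langle e\rangle$. By the normal form
theorem for free products, $h_k=1$ for some $k$ with $1\leq k\leq2m-1$. By
Lemma~\ref{pcp} the instance has a solution.
\end{proof}

Finally, the instance can be stored in the generators instead of the relators.
Keep $K$ and $I$, and replace the edges meeting $v_2^\varepsilon$ by the edges
$(v_1^\varepsilon,u,v_1^\varepsilon)$ and $(v_1^\varepsilon,u,v_3^\varepsilon)$
for $u\in\cD$. Treating these single edges as the blocks, every round is good,
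and the proofs above apply with $\cF_0$ empty. Corollary~\ref{group} then gives
the same group $G$, with $\cF$ empty and with $B$ and $\Lambda$ computable from
the instance. The presentation $\pres{X}{R}$ of Section~\ref{sec_ideal} is
computable from $B$ and $\Lambda$, and it is Dehn exactly when the instance has
no solution. Thus the Dehn property is also undecidable for presentations of $G$
in which every relator has length three or seven.

\end{document}
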